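\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,bbm,cite}

\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Z}{\mathbbm{Z}}
\newcommand{\R}{\mathbbm{R}}
\newcommand{\Cb}{\mathbbm{C}}
\newcommand{\Pb}{\mathbbm{P}}
\newcommand{\E}{\mathbbm{E}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\I}{{\rm i}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the biorthogonal formula\\ for the TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \sloppy

\begin{abstract}
Borodin, Ferrari, Pr\"ahofer and Sasamoto proved that the multi-point distributions of the totally asymmetric simple exclusion process (TASEP), started from any finite configuration, are Fredholm determinants of a biorthogonal kernel. We prove their theorem in two pages from the definition of the dynamics. The Fredholm determinant is the determinant of a finite matrix in which each particle enters only one column, so the backward equation follows from the product rule. The biorthogonal polynomials are never computed. We also give short derivations of the kernel for the alternating initial configuration and of its scaling limit.
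\end{abstract}

\section{Introduction}\label{SectIntro}
\emph{Continuous time TASEP.} In the TASEP each particle on $\Z$ carries an independent Poisson clock of rate $1$. When its clock rings, the particle moves one step to the right, unless that site is taken. To study the fluctuations of this system one needs the joint law of a few particles, in a form which stays manageable when the total number $N$ of particles is large.

Such a formula was announced by Sasamoto~\cite{Sas05} and proved by Borodin, Ferrari, Pr\"ahofer and Sasamoto~\cite{BFPS07}. It is their main theorem, restated below as Theorem~\ref{ThmJoint}. The joint law is a Fredholm determinant, and its kernel is built from explicit functions $\Psi^n_i$ and from the polynomials $\Phi^n_i$ biorthogonal to them. For particles starting on $2\Z$ the polynomials were found in~\cite{Sas05,BFPS07}, which led to the Airy$_1$ process. For general initial data they were expressed through random walk hitting times by Matetski, Quastel and Remenik~\cite{MQR21}, which led to the KPZ fixed point.

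\vspace{0.5em}\emph{Earlier proofs.} The proof in~\cite{BFPS07} has three stages. It starts from Sch\"utz's formula for the transition probability~\cite{Sch97}. It rewrites this formula as a marginal of a signed measure on interlacing arrays. It then shows that the signed measure is determinantal, by an Eynard--Mehta theorem derived from the work of Borodin and Rains~\cite{BR05}. The same route is taken in~\cite{QM17,MR23}. For discrete-time models the first two stages can be replaced by the RSK correspondence~\cite{BLSZ23,Rah26}. Liu and Tripathi~\cite{LT26} sum Sch\"utz's formula to an $N\times N$ determinant and convert that into the path-integral formula of~\cite{MQR21}.

The most direct proof we know of, and the closest to ours, is due to Nica, Quastel and Remenik~\cite{NQR20}. They verify the Kolmogorov backward equation for the hitting-time kernel of~\cite{MQR21}. Moving one particle changes that kernel by a rank-one operator, and a random walk computation matches the sum of these operators with the time derivative. To reach Theorem~\ref{ThmJoint} in this way one also needs the solution of the biorthogonalization problem from~\cite{MQR21}. The introduction of~\cite{NQR20} leaves open whether the verification can be done in the biorthogonal representation, without knowing the $\Phi^n_i$.

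\vspace{0.5em}\emph{The present proof.} We show that it can, and that it then needs almost no computation. The obstacle is that the polynomials $\Phi^n_i$ depend on many initial positions at once. This dependence comes only from the inverse of a triangular matrix $G$ with determinant $1$. We remove the inverse by putting $G$ in the corner of a larger matrix, see (\ref{eqBorder}). There particle $j$, starting at $y_j$, enters through a single column $c_j(y_j)$, and
\begin{equation}\label{eqIdea}
\partial_t c_j(z)=c_j(z+1)-c_j(z)=-c_{j-1}(z+1).
\end{equation}
The first equality is the jump of a free particle. The second is the exclusion rule, since for a blocked particle it produces a repeated column. We use no formula for the transition probability, no interlacing arrays, no Eynard--Mehta theorem, no hitting times and no trace-class estimates.

Several ingredients are borrowed. The plan of checking the backward equation is from~\cite{NQR20}. Our treatment of $t=0$ follows theirs, in particular a one-point argument by biorthogonality which they credit to a referee. Enforcing exclusion by two equal rows or columns goes back to~\cite{Sch97}. The triangularity of $G$, and block matrices similar to (\ref{eqBorder}), occur in the Eynard--Mehta step of~\cite{BFPS07}, which is based on~\cite{BR05}. Our contribution is the observation that (\ref{eqBorder}) turns the backward equation for the Fredholm determinant into (\ref{eqIdea}).

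\vspace{0.5em}\emph{Outline.} Section~\ref{SectModel} states the main theorem of~\cite{BFPS07} and its two companions on the alternating configuration. Section~\ref{SectBorder} is the complete proof of the main theorem. Sections~\ref{SectFlat} and~\ref{SectAsympt} prove the two companions.

\section{Model and results}\label{SectModel}
Let $X_1(t)>\dots>X_N(t)$ be the particle positions, with $X(0)=y=(y_1,\dots,y_N)$. In the configuration $y$, call particle $j$ \emph{blocked} if $j\geq2$ and $y_{j-1}=y_j+1$, and \emph{free} otherwise. With $e_j$ the $j$th unit vector, the generator is
\begin{equation}
Lh(y)=\sum_{j\textrm{ free}}\big(h(y+e_j)-h(y)\big).
\end{equation}
On bounded functions $L$ has norm at most $2N$, so for bounded $h$
\begin{equation}\label{eqSemigroup}
\E\, h(X(t))=\sum_{k\geq0}\frac{t^k}{k!}L^kh(y).
\end{equation}

\subsubsection*{Joint distributions}
Throughout, $\Gamma_0$ is the anticlockwise circle $|w|=1/2$. Set
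\begin{equation}
\phi^{(n_1,n_2)}(x_1,x_2)=\binom{x_1-x_2-1}{n_2-n_1-1}\quad\textrm{if }x_1-x_2\geq n_2-n_1\geq1,
\end{equation}
and $\phi^{(n_1,n_2)}(x_1,x_2)=0$ otherwise. For $1\leq j,n\leq N$ set
\begin{equation}\label{eqPsi}
\Psi^n_{n-j}(x)=f_{n-j}(x-y_j),\qquad
f_k(x)=\frac{1}{2\pi\I}\oint_{\Gamma_0}\dx w\,\frac{(1-w)^k}{w^{x+k+1}}\,e^{t(w-1)},
\end{equation}
where $k,x\in\Z$ and the dependence on $t$ is not displayed.

\begin{thm}[{\cite[Theorem 2.1]{BFPS07}}]\label{ThmJoint}
Let $y_1>\dots>y_N$ be integers and $t\geq0$. For each $1\leq n\leq N$ there are unique polynomials $\Phi^n_0,\dots,\Phi^n_{n-1}$ of degree less than $n$ such that
\begin{equation}\label{eqOrtho}
\sum_{x\in\Z}\Phi^n_i(x)\Psi^n_j(x)=\delta_{i,j},\qquad 0\leq i,j<n.
\end{equation}
Define
\begin{equation}\label{eqKernel}
K_t(n_1,x_1;n_2,x_2)=-\phi^{(n_1,n_2)}(x_1,x_2)+\sum_{j=1}^{n_2}\Psi^{n_1}_{n_1-j}(x_1)\Phi^{n_2}_{n_2-j}(x_2).
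\end{equation}
Then for all labels $1\leq\sigma(1)<\dots<\sigma(m)\leq N$ and all $a_1,\dots,a_m\in\R$,
\begin{equation}\label{eqMain}
\Pb\Big(\bigcap_{k=1}^m\{X_{\sigma(k)}(t)\geq a_k\}\Big)=\det(\Id-\chi_aK_t\chi_a)_{\ell^2(\{\sigma(1),\dots,\sigma(m)\}\times\Z)},
\end{equation}
where $\chi_a(\sigma(k),x)=\Id(x<a_k)$.
\end{thm}

\noindent\textbf{Remark:} The determinant is the Fredholm series, that is, the sum of all finite principal minors of $-\chi_aK_t\chi_a$. We will see that only finitely many of them are non-zero. The statement in~\cite{BFPS07} reads ``degree $\leq n$'', but the polynomials constructed in its proof have degree at most $n-1$, and this bound is needed for (\ref{eqOrtho}) to determine them.

\subsubsection*{Alternating initial configuration}
\begin{thm}[{\cite[Theorem 2.2]{BFPS07}}]\label{ThmFlat}
Let $X_j(0)=-2j$ for all $j\in\Z$. Then (\ref{eqMain}) holds for all integers $\sigma(1)<\dots<\sigma(m)$, with $K_t$ replaced by $K^{\rm alt}_t=-\phi+R_t$, where
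\begin{equation}\label{eqR}
R_t(n_1,x_1;n_2,x_2)=\frac{1}{2\pi\I}\oint_{\Gamma_0}\dx w\,\frac{(1-w)^{x_2+n_1+n_2}}{w^{x_1+n_1+n_2+1}}\,e^{t(2w-1)}.
\end{equation}
\end{thm}
In~\cite{BFPS07} this integral is written in the variable $v=-w$.

\subsubsection*{Scaling limit}
\begin{thm}[{\cite[Theorem 2.3]{BFPS07}}]\label{ThmLimit}
Fix $u_1,u_2,s_1,s_2\in\R$, put $u=u_2-u_1$ and $s=s_1+s_2$, and let
\begin{equation}
x_i=\lfloor-2u_it^{2/3}-s_it^{1/3}\rfloor,\qquad n_i=\lfloor t/4+u_it^{2/3}\rfloor.
\end{equation}
As $t\to\infty$, the quantity $t^{1/3}2^{x_2-x_1}K^{\rm alt}_t(n_1,x_1;n_2,x_2)$ converges to
\begin{equation}\label{eqAiry1}
-\frac{\Id(u>0)}{\sqrt{4\pi u}}\exp\Big(-\frac{(s_2-s_1)^2}{4u}\Big)+\Ai(s+u^2)\exp\Big(us+\frac23u^3\Big).
\end{equation}
\end{thm}

\section{Bordered determinant}\label{SectBorder}
Here we prove Theorem~\ref{ThmJoint}. We begin with the properties of $f_k$ that we need. First,
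\begin{equation}\label{eqKey}
\partial_tf_k(x)=f_k(x-1)-f_k(x)=-f_{k+1}(x-1),
\end{equation}
because each of the three expressions multiplies the integrand in (\ref{eqPsi}) by $w-1$. In particular, for $k\geq0$ the function $f_k$ is the $k$th forward difference of the Poisson weight $f_0(x)=\Id(x\geq0)e^{-t}t^x/x!$. Its sums against polynomials therefore converge absolutely and locally uniformly in $t\in\Cb$. Second, $f_k(x)=0$ for $x<-k$, as there is then no pole at $0$. Since $y_j-(n-j)\geq\min(y_j,y_n)$, this gives
\begin{equation}\label{eqSupport}
\Psi^n_{n-j}(x)=0\quad\textrm{for }x<\min(y_j,y_n).
\end{equation}

Fix an arbitrary $b\in\Z$. It is enough to treat the configurations with $y_N\geq b$, and the dynamics preserves this set. If $x_1<b$ and $x_1\leq x_2$, then $K_t(n_1,x_1;n_2,x_2)=0$ by (\ref{eqSupport}), whatever the $\Phi^n_i$ are. So a principal minor which involves a point $(n,x)$ with $x<b$ has a zero row, namely that of a point with the smallest $x$. Hence the right side of (\ref{eqMain}) is the finite determinant
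\begin{equation}
D(y,t)=\det(\Id-K_t)_{\Lambda},\qquad\Lambda=\{(\sigma(k),x):1\leq k\leq m,\ b\leq x<a_k\}.
\end{equation}

Let $q_k(x)=(-1)^kx(x+1)\cdots(x+k-1)/k!$ for $k\geq1$, let $q_0=1$, and let $q_k=0$ for $k<0$. Then $q_k(x-1)-q_k(x)=q_{k-1}(x)$ for all $k$. For $1\leq i,j\leq N$ and any $n\geq j$, summing by parts $n-j$ times gives
\begin{equation}\label{eqG}
\sum_{x\in\Z}q_{n-i}(x)f_{n-j}(x-y_j)=\sum_{x\in\Z}q_{j-i}(x)f_0(x-y_j)=:G_{i,j}.
\end{equation}
The $N\times N$ matrix $G$ is upper triangular with $1$'s on the diagonal. We also regard $\phi$ as a $\Lambda\times\Lambda$ matrix, and define a $\Lambda\times N$ matrix $\Psi$ and an $N\times\Lambda$ matrix $Q$ by
\begin{equation}
\Psi_{(n,x),j}=f_{n-j}(x-y_j),\qquad Q_{i,(n,x)}=q_{n-i}(x).
\end{equation}

\begin{lem}\label{LemBorder}
The polynomials $\Phi^n_i$ exist and are unique, and
\begin{equation}\label{eqBorder}
D(y,t)=\det\left[\begin{array}{cc}\Id+\phi&\Psi\\ Q&G\end{array}\right].
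\end{equation}
\end{lem}
\begin{proof}
For $1\leq i\leq N$ put $\Phi^n_{n-i}=\sum_{l=1}^N[G^{-1}]_{i,l}\,q_{n-l}$. As $G^{-1}$ is upper triangular, this is zero for $i>n$ and has degree exactly $n-i$ for $i\leq n$. For $j\leq n$, (\ref{eqG}) gives $\sum_x\Phi^n_{n-i}(x)\Psi^n_{n-j}(x)=[G^{-1}G]_{i,j}=\delta_{i,j}$, which is (\ref{eqOrtho}). Expanding in the basis $\Phi^n_0,\dots,\Phi^n_{n-1}$, we see that every polynomial $P$ of degree less than $n$ satisfies
\begin{equation}\label{eqExpand}
P=\sum_{j=1}^n\Big(\sum_{x\in\Z}P(x)\Psi^n_{n-j}(x)\Big)\Phi^n_{n-j},
\end{equation}
and uniqueness follows. The sum in (\ref{eqKernel}) can be extended to all $j\leq N$, so on $\Lambda$ we have $\Id-K_t=\Id+\phi-\Psi G^{-1}Q$. This is the Schur complement of $G$ in (\ref{eqBorder}), and $\det G=1$.
\end{proof}

\begin{lem}[Backward equation]\label{LemBackward}
$\partial_tD=LD$, where $L$ acts on $y$.
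\end{lem}
\begin{proof}
The first $|\Lambda|$ columns in (\ref{eqBorder}) depend on neither $y$ nor $t$. By (\ref{eqG}) with $n=N$, the others are $c_1(y_1),\dots,c_N(y_N)$, where
\begin{equation}
c_j(z)=\left[\begin{array}{c}\big(f_{n-j}(x-z)\big)_{(n,x)\in\Lambda}\\[4pt]
\big(\sum_xq_{N-i}(x)f_{N-j}(x-z)\big)_{1\leq i\leq N}\end{array}\right],\qquad 0\leq j\leq N.
\end{equation}
Applying (\ref{eqKey}) to each entry, we get
\begin{equation}
\partial_tc_j(y_j)=c_j(y_j+1)-c_j(y_j)=-c_{j-1}(y_j+1).
\end{equation}
Now $\partial_tD$ is a sum of $N$ determinants, the $j$th of which has $c_j(y_j)$ replaced by its derivative. If $j$ is free, the first equality shows that this determinant is $D(y+e_j,t)-D(y,t)$. If $j$ is blocked, the second equality shows that the new column is $-c_{j-1}(y_{j-1})$. That is minus the preceding column, so the determinant is zero.
\end{proof}

\begin{lem}[Initial value]\label{LemInitial}
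$D(y,0)=h(y):=\prod_{k=1}^m\Id(y_{\sigma(k)}\geq a_k)$.
\end{lem}
\begin{proof}
Call the label $\sigma(k)$ \emph{good} if $y_{\sigma(k)}\geq a_k$, and \emph{bad} otherwise. If $n_1$ is good and $(n_1,x_1)\in\Lambda$, then $x_1<y_{n_1}$, so by (\ref{eqSupport})
\begin{equation}\label{eqGood}
K_0(n_1,x_1;n_2,x_2)=0\quad\textrm{for }n_2\leq n_1.
\end{equation}
If all labels are good, $K_0$ is thus strictly triangular on $\Lambda$, and $D(y,0)=1$.

Otherwise let $n$ be the largest bad label, so that $(n,y_n)\in\Lambda$. At $t=0$ we have $\Psi^n_0(x)=\delta_{x,y_n}$, and (\ref{eqOrtho}) gives $\Phi^n_i(y_n)=\delta_{i,0}$. Therefore
\begin{equation}
K_0(n_1,x_1;n,y_n)=-\phi^{(n_1,n)}(x_1,y_n)+f_{n_1-n}(x_1-y_n).
\end{equation}
For $n_1<n$ the two terms cancel, because at $t=0$ the binomial series gives $f_{-k}(x)=\binom{x-1}{k-1}\Id(x\geq k)$ for $k\geq1$. For $n_1=n$ the value is $\delta_{x_1,y_n}$. For $n_1>n$ it is zero on $\Lambda$ by (\ref{eqGood}). So the column $(n,y_n)$ of $\Id-K_0$ vanishes, and $D(y,0)=0$.
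\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmJoint}]
By (\ref{eqBorder}), $D(y,t)$ is an entire function of $t$. Since $L$ is a finite sum, Lemma~\ref{LemBackward} can be iterated to $\partial_t^kD=L^kD$. Taylor's formula, Lemma~\ref{LemInitial} and (\ref{eqSemigroup}) now give
\[
D(y,t)=\sum_{k\geq0}\frac{t^k}{k!}L^kh(y)=\E\,h(X(t)),
\]
which is (\ref{eqMain}).
\end{proof}

\section{Alternating kernel}\label{SectFlat}
The kernel for the alternating configuration can also be identified without finding the $\Phi^n_i$. By (\ref{eqExpand}), it suffices to sum the candidate $R_t$ against the $\Psi^n_i$. A reproducing property of this kind is used to encode the initial data in~\cite{Liu22,LT26}. The computation rests on the symmetry $w\mapsto1-w$, which appears in~\cite{BFPS07} as a pole of a double contour integral.

\begin{lem}\label{LemFlat}
Let $y_j=-2j$ for $1\leq j\leq N$. If $x_1+n_1<0$, then $K_t(n_1,x_1;n_2,x_2)=K^{\rm alt}_t(n_1,x_1;n_2,x_2)$.
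\end{lem}
\begin{proof}
Put $P(x)=R_t(n_1,x_1;n_2,x)$. This is the coefficient of $w^{x_1+n_1+n_2}$ in $(1-w)^{x+n_1+n_2}e^{t(2w-1)}$. So it is either zero or a polynomial in $x$ of degree at most $x_1+n_1+n_2<n_2$.

For $k\geq0$, (\ref{eqPsi}) says that $\sum_xf_k(x)v^x=v^{-k}(1-v)^ke^{t(v-1)}$, locally uniformly in $v\neq0$. Taking $v=1-w$ and $k=n_2-j$, where $1\leq j\leq n_2$, we get
\begin{equation}
\sum_{x\in\Z}\Psi^{n_2}_{n_2-j}(x)(1-w)^x=\frac{w^{n_2-j}}{(1-w)^{n_2+j}}\,e^{-tw}
\end{equation}
uniformly on $\Gamma_0$. Summing under the integral in (\ref{eqR}) yields
\begin{equation}
\sum_{x\in\Z}P(x)\Psi^{n_2}_{n_2-j}(x)=\frac{1}{2\pi\I}\oint_{\Gamma_0}\dx w\,\frac{(1-w)^{n_1-j}}{w^{x_1+n_1+j+1}}\,e^{t(w-1)}=\Psi^{n_1}_{n_1-j}(x_1).
\end{equation}
By (\ref{eqExpand}), $P(x_2)$ is the sum in (\ref{eqKernel}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFlat}]
For large $M$, keep only the particles with labels $-M<j\leq\sigma(m)$. The shift $(n,x)\mapsto(n+M,x-2M)$ turns them into the system of Lemma~\ref{LemFlat}, and it leaves $\phi$ and $R_t$ unchanged. So the kernel of the truncated system equals $K^{\rm alt}_t$ whenever $x_1+n_1<M$. Once $M\geq\max_k(a_k+\sigma(k))$, this covers every entry in (\ref{eqMain}), and the claimed formula holds for the truncated system.

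Run the truncated and the full system with the same clocks. If some particle with label in $(-M,\sigma(1))$ has no ring during $[0,t]$, then particles $\sigma(1),\dots,\sigma(m)$ move identically in both systems up to time $t$. The probability of this event tends to $1$ as $M\to\infty$.
\end{proof}

\section{Asymptotic analysis}\label{SectAsympt}
The argument is a steep descent through the same critical point as in~\cite{BFPS07}. We use two straight rays as the contour, so that a single bound gives dominated convergence.

\begin{proof}[Proof of Theorem~\ref{ThmLimit}]
If $u\leq0$, then $n_2\leq n_1$ and $\phi^{(n_1,n_2)}=0$. If $u>0$, put $d=x_1-x_2-1$ and $k=n_2-n_1-1$. Then $d\sim2ut^{2/3}$ and $d-2k=(s_2-s_1)t^{1/3}+\Or(1)$. By the de Moivre--Laplace local limit theorem,
\begin{equation}
2^{x_2-x_1}\phi^{(n_1,n_2)}(x_1,x_2)=2^{-d-1}\binom{d}{k}\sim\frac{1}{\sqrt{2\pi d}}\,e^{-(d-2k)^2/(2d)},
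\end{equation}
which gives the first term of (\ref{eqAiry1}).

For the second term, write the exponents in (\ref{eqR}) as
\begin{equation}
\begin{aligned}
A&=x_2+n_1+n_2=t/2-ut^{2/3}-\tilde s_2t^{1/3},\\
B&=x_1+n_1+n_2+1=t/2+ut^{2/3}-\tilde s_1t^{1/3},
\end{aligned}
\end{equation}
where $\tilde s_i=s_i+\Or(t^{-1/3})$. After the substitution $w=(1-z)/2$, the quantity $2\pi\I\,2^{x_2-x_1}R_t$ is the clockwise integral of $(1+z)^A(1-z)^{-B}e^{-tz}$ around $z=1$. The decay of $e^{-tz}$ lets us open this loop to the path $\gamma$ formed by the rays from $e^{-\I\pi/4}\infty$ to $0$ and from $0$ to $e^{\I\pi/4}\infty$. With $z=t^{-1/3}\zeta$ we obtain
\begin{equation}\label{eqH}
t^{1/3}2^{x_2-x_1}R_t(n_1,x_1;n_2,x_2)=\frac{1}{2\pi\I}\int_\gamma\dx\zeta\,e^{H_t(\zeta)},
\end{equation}
where, continuing the logarithms along $\gamma$ from their value $0$ at the origin,
\begin{equation}
\begin{aligned}
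H_t(\zeta)&=tg(z)-ut^{2/3}\ln(1-z^2)+t^{1/3}\big(\tilde s_1\ln(1-z)-\tilde s_2\ln(1+z)\big),\\
g(z)&=\frac12\ln\frac{1+z}{1-z}-z=\frac{z^3}{3}+\Or(z^5).
\end{aligned}
\end{equation}
For fixed $\zeta$ we have $H_t(\zeta)\to\zeta^3/3+u\zeta^2-s\zeta$.

To dominate the integrand, let $z=re^{\pm\I\pi/4}$ and use $g'(z)=z^2/(1-z^2)$. Then $|1\pm z|\geq1/\sqrt2$, and
\begin{equation}
\begin{gathered}
\frac{\dx}{\dx r}\Re g(z)=-\frac{r^2+r^4}{\sqrt2\,(1+r^4)}\leq-\frac{\min(r,1)^2}{\sqrt2},\\
0\leq\frac{\dx}{\dx r}\ln|1-z^2|=\frac{2r^3}{1+r^4}\leq2\min(r,1).
\end{gathered}
\end{equation}
In terms of $\rho=|\zeta|=t^{1/3}r$ and $\mu=\min(\rho,t^{1/3})$, these bounds give
\begin{equation}
\frac{\dx}{\dx\rho}\Re H_t\leq-\frac{\mu^2}{\sqrt2}+2|u|\mu+\sqrt2\,(|\tilde s_1|+|\tilde s_2|).
\end{equation}
The right side is bounded above, and it is at most $-1$ once $\mu$ exceeds a constant. Since $H_t(0)=0$, there is a $C$ such that $\Re H_t(\zeta)\leq C-|\zeta|$ on $\gamma$ for all large $t$. By dominated convergence, (\ref{eqH}) tends to
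\begin{equation}
\frac{1}{2\pi\I}\int_\gamma\dx\zeta\,e^{\zeta^3/3+u\zeta^2-s\zeta}
=\frac{e^{us+2u^3/3}}{2\pi\I}\int_{\gamma+u}\dx\xi\,e^{\xi^3/3-(s+u^2)\xi},
\end{equation}
where $\xi=\zeta+u$. The last integral is the standard representation of $2\pi\I\,\Ai(s+u^2)$, so we have the second term of (\ref{eqAiry1}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLSZ23}
E.~Bisi, Y.~Liao, A.~Saenz, and N.~Zygouras, \emph{Non-intersecting path constructions for TASEP with inhomogeneous rates and the KPZ fixed point}, Comm. Math. Phys. \textbf{402} (2023); arXiv:2208.13580.

\bibitem{BFPS07}
A.~Borodin, P.L. Ferrari, M.~Pr\"ahofer, and T.~Sasamoto, \emph{Fluctuation properties of the TASEP with periodic initial configuration}, J. Stat. Phys. \textbf{129} (2007), 1055--1080; arXiv:math-ph/0608056.

\bibitem{BR05}
A.~Borodin and E.M. Rains, \emph{Eynard--Mehta theorem, Schur process, and their Pfaffian analogs}, J. Stat. Phys. \textbf{121} (2005), 291--317.

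\bibitem{Liu22}
Z.~Liu, \emph{Multi-point distribution of TASEP}, Ann. Probab. \textbf{50} (2022); arXiv:1907.09876.

\bibitem{LT26}
Z.~Liu and T.~Tripathi, \emph{A determinant identity for the sum of contour integral matrices}, arXiv:2604.24747 (2026).

\bibitem{MQR21}
K.~Matetski, J.~Quastel, and D.~Remenik, \emph{The KPZ fixed point}, Acta Math. \textbf{227} (2021), 115--203; arXiv:1701.00018.

\bibitem{MR23}
K.~Matetski and D.~Remenik, \emph{TASEP and generalizations: method for exact solution}, Probab. Theory Related Fields \textbf{185} (2023); arXiv:2107.07984.

\bibitem{NQR20}
M.~Nica, J.~Quastel, and D.~Remenik, \emph{Solution of the Kolmogorov equation for TASEP}, Ann. Probab. \textbf{48} (2020), 2344--2358; arXiv:1906.01692.

\bibitem{QM17}
J.~Quastel and K.~Matetski, \emph{From the totally asymmetric simple exclusion process to the KPZ fixed point}, arXiv:1710.02635 (2017).

\bibitem{Rah26}
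M.~Rahman, \emph{A new Fredholm kernel for the KPZ fixed point}, arXiv:2612.21993 (2026).

\bibitem{Sas05}
T.~Sasamoto, \emph{Spatial correlations of the 1D KPZ surface on a flat substrate}, J. Phys. A \textbf{38} (2005), L549--L556.

\bibitem{Sch97}
G.M. Sch\"utz, \emph{Exact solution of the master equation for the asymmetric exclusion process}, J. Stat. Phys. \textbf{88} (1997), 427--445.

\end{thebibliography}

\end{document}
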